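\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\M{\mathop{\bf M}\nolimits}

\begin{document}
\title{The range of the Ehrhart theorem for symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ehrhart theorem for symbols for every lattice polytope, simple or not and in any position, and show that it holds for no other polytope. We also prove a converse to the weighted Ehrhart theorem for arbitrary convex bodies.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Let $\Delta\subset\R^n$ be an $n$-dimensional convex polytope. For a function $f$ on $\R^n$ and $t\geq1$ put
\begin{equation}\label{defp}
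p(t,f):=\sum_{\ell\in t\Delta\cap\Z^n}f(\ell).
\end{equation}
If $\Delta$ is a lattice polytope (its vertices lie in $\Z^n$) and $f$ is a polynomial, then $p(N,f)$ is a polynomial function of the positive integer $N$. This is the weighted form of Ehrhart's theorem \cite{Ehr,KP,BV1}.

Guillemin, Sternberg and Weitsman \cite{GSW} found a version in which $f$ is a symbol. Write $\langle x\rangle:=(1+|x|^2)^{1/2}$. For $0<\rho\leq1$, a smooth function $f$ is a \textbf{symbol of order $r$ and type $\rho$}, written $f\in S^r_\rho$, if
$$\partial^\gamma f(x)=O(\langle x\rangle^{r-\rho|\gamma|})\qquad\hbox{for every multi-index }\gamma .$$
A symbol of type $1$ is \textbf{polyhomogeneous} if there are smooth functions $f_l$ on $\R^n\setminus\{0\}$, homogeneous of degrees $l$ decreasing to $-\infty$, such that $f-\sum_{l\geq j}f_l=o(|x|^j)$ at infinity for every $j$. The main theorem of \cite{GSW} assumes that $\Delta$ is a simple lattice polytope and that $0$ is in its interior. For polyhomogeneous $f$ it gives the expansion
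\begin{equation}\label{gsw}
p(N,f)-\int_{N\Delta}f\,dx\ \sim\ \left.\left(\M\left(\frac{\partial}{\partial h}\right)-\hbox{Id}\right)\int_{\Delta_{N,h}}f\,dx\,\right|_{h=0}+C .
\end{equation}
Here $\Delta_{N,h}$ is $N\Delta$ with its facets displaced by $h=(h_1,\dots,h_m)$, $\M$ is an operator of Todd type, and $C$ is a constant which does not depend on $\Delta$.

Our purpose is to determine exactly which polytopes admit a theorem of this kind. We begin with the positive result. Following \cite{BV2}, call $\Delta$ \textbf{semi-rational} if its facets have rational normal directions.

\begin{theorem}\label{direct}
Let $\Delta$ be a semi-rational polytope. There are distributions $a_j(t,\cdot)$ of order at most $j$, bounded in $t$, with the following properties. The first is $a_0(t,\phi)=\int_\Delta\phi\,dx$, and the others are supported in $\partial\Delta$. If $q\in\Z_+$ and $q\Delta$ is a lattice polytope, they have period $q$ in $t$. Put $A_j(t,f):=t^{n-j}a_j(t,f(t\,\cdot))$.
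\begin{enumerate}
\item[(i)] If $f\in S^r_\rho$, $k\geq1$ and $\rho k>n+r$, then for real $t\geq1$
\begin{equation}\label{main}
p(t,f)=\sum_{j<k}A_j(t,f)+C_k(f)+O(t^{\,n+r-\rho k}).
\end{equation}
The constant $C_k(f)$ depends on $\Delta$ only through its tangent cone at $0$, and vanishes if $0\notin\Delta$. For a polynomial of degree less than $k-n$, the constant and the error term both vanish.
\item[(ii)] If $0$ is in the interior of $\Delta$, then $A_j(t,f)=O(t^{\,n+r-\rho j})$ for $j\geq1$, and
$$C_k(f)=\sum_{\ell\in\Z^n\setminus\{0\}}\hat f(\ell),\qquad \hat f(\xi):=\int f(x)e^{-2\pi i\xi\cdot x}dx,$$
the Fourier transform being taken in the sense of distributions.
\item[(iii)] If $f$ is polyhomogeneous, then wherever the origin lies
\begin{equation}\label{poly}
p(t,f)\sim c+\beta\log t+\sum_{l}\sum_{j\geq0}c_{l,j}(t)\,t^{\,n+l-j}.
\end{equation}
Here $c$ and $\beta$ are constants. The $c_{l,j}$ are bounded, and have period $q$ if $q\Delta$ is a lattice polytope.
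\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{GSW}, the series $\sum_{j\geq1}A_j(N,f)$ is the first term on the right of (\ref{gsw}).

The closest earlier results concern Riemann sums of a fixed test function. Complete expansions of these were found by Guillemin and Sternberg \cite{GS} for simple lattice polytopes, by Tate \cite{Ta} for all lattice polytopes, and by Berline and Vergne \cite{BV2} for semi-rational polyhedra and real $t$. The $a_j$ are the coefficients of those expansions, and part (iii) can also be deduced from \cite{BV2} by a cutoff argument. In \cite[\S5]{GS} a logarithmic term is found for certain pyramids with apex at $0$, and an extension of \cite{GSW} to more lattice polytopes is announced. Paycha \cite{Pa} studies the regularized sums which come out of (\ref{gsw}). What gives (i), for all symbols and all positions of the origin, is a remainder estimate that is uniform in $t$ and involves only the derivatives of order exactly $k$.

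Our main result is the converse.

\begin{theorem}\label{converse}
Let $\Delta\subset\R^n$ be an $n$-dimensional convex polytope with arbitrary real vertices, and let $q\in\Z_+$. The following are equivalent.
\begin{enumerate}
\item[(a)] $q\Delta$ is a lattice polytope.
\item[(b)] For every polyhomogeneous symbol $f$, the sequence $p(N,f)$ has an expansion (\ref{poly}) whose coefficients have period $q$ in $N$.
\item[(c)] For every polynomial $f$, the sequence $p(qN,f)$ is the restriction to $\Z_+$ of a symbol on $\R$.
\item[(d)] For every polynomial $f$, the sequence $p(qN,f)$ agrees with a polynomial for all sufficiently large $N$.
\end{enumerate}
Moreover, $\Delta$ has rational vertices if and only if, for every polynomial $f$, the sequence $p(N,f)$ agrees with a quasi-polynomial for all sufficiently large $N$.
\end{theorem}

No Diophantine condition is imposed on $\Delta$, and ``sufficiently large'' may depend on $f$ in any way. Taking $q=1$, we see that the conclusion of \cite{GSW}, that $p(N,f)-\int_{N\Delta}f$ is a symbol in $N$, already forces $\Delta$ to be a lattice polytope.

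The single weight $f=1$ does not suffice for this. There are rational polytopes which are not lattice polytopes but for which $p(N,1)$ is a polynomial \cite{MW}. Cristofaro-Gardiner, Li and Stanley \cite{CLS} found irrational polytopes with this property in every dimension, and classified the irrational right triangles with legs on the axes which have it; see also \cite{Le}. Theorem \ref{converse} says that this ``period collapse'' is always detected by some polynomial weight.

One step of the proof works for every convex body $K$, that is, every compact convex set with nonempty interior. Define $p(N,f)$ by (\ref{defp}) with $K$ in place of $\Delta$. Let $N_0(d)$ be the least positive integer such that, for each polynomial $f$ of degree at most $d$, the sequence $p(N,f)$ agrees with a polynomial for $N\geq N_0(d)$. Put $N_0(d)=\infty$ if there is none.

\begin{theorem}\label{body}
If a convex body $K$ is not a lattice polytope, there is an $\epsilon>0$ such that
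$$N_0(d)>\epsilon\, d^2/(\log d)^2\qquad\hbox{for all large }d.$$
In particular, the weighted Ehrhart theorem holds for a convex body if and only if it is a lattice polytope.
\end{theorem}

We prove Theorem \ref{direct} in \S2, for sums with general weights on the faces. Theorem \ref{body} is proved in \S3 and Theorem \ref{converse} in \S4.

\section{An Ehrhart formula for semi-rational polytopes.}
In this section $\Delta$ is semi-rational. A \textbf{weighting} is a function $w$ which is $0$ outside $\Delta$, is $1$ in the interior, and is constant on the relative interior of each face. This covers the weightings used in \cite{GSW,KSW,AW}. Set
$$p_w(t,f):=\sum_{\ell\in\Z^n}w(\ell/t)f(\ell).$$
Near the origin $w$ agrees with a unique function $w_0$ which is invariant under dilations. We have $w_0=1$ if $0$ is interior to $\Delta$, and $w_0=0$ if $0\notin\Delta$.

\subsection{The Euler-MacLaurin formula with remainder.}
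Let $\mathcal W$ be the linear span of the indicator functions of the cones
\begin{equation}\label{cone}
v+\R_+\alpha_1+\dots+\R_+\alpha_d,\qquad 0\leq d\leq n,
\end{equation}
where $v\in\R^n$, $\R_+=[0,\infty)$, and the $\alpha_\nu\in\Z^n$ are linearly independent. If $C$ is a rational polyhedral cone, the indicator of $v+C$ is a combination of such indicators with apex $v$: cut $C$ by the coordinate orthants, triangulate, and use inclusion-exclusion. Hence $w_0\in\mathcal W$, with all apexes at $0$.

The Brianchon-Gram identity says that the indicator of a polytope is the alternating sum of the indicators of its tangent cones along its faces. A weighting is a linear combination of indicators of closed faces. Hence every weighting lies in $\mathcal W$, with apexes at vertices of $\Delta$. We define $p_w(t,f)$ as above for all $w\in\mathcal W$ and $f\in C_0^\infty(\R^n)$.

Suppose first that $w$ is the indicator of (\ref{cone}). Extend the $\alpha_\nu$ to a basis $\alpha_1,\dots,\alpha_n$ of $\R^n$ consisting of lattice vectors, and write $u\alpha:=\sum u_\nu\alpha_\nu$. Put
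$$\Pi:=[0,1)\alpha_1+\dots+[0,1)\alpha_d,\qquad B(t):=\Pi\cap(\Z^n-tv).$$
The number of points of $B(t)$ is bounded in $t$. For $b\in B(t)$ let $\tau_{b,j}$ be the homogeneous part of degree $j$ in the Taylor series of
$$\tau_b(\xi):=e^{b\cdot\xi}\prod_{\nu=1}^n\frac{\alpha_\nu\cdot\xi}{e^{\alpha_\nu\cdot\xi}-1}\ \prod_{\nu>d}\left(1-e^{\alpha_\nu\cdot\xi}\right),$$
and define
\begin{equation}\label{defa}
a_j(t,\phi):=\sum_{b\in B(t)}\int_{\R_+^n}(\tau_{b,j}(\partial)\phi)(v+u\alpha)\,du .
\end{equation}
This is a distribution of order at most $j$, bounded in $t$. It has period $q$ if $qv\in\Z^n$.

For general $w\in\mathcal W$, choose a decomposition into cones and extend (\ref{defa}) linearly. Define $A_j$ as in Theorem \ref{direct}, and put
$$R_k(t,f):=p_w(t,f)-\sum_{j<k}A_j(t,f).$$
Let $\nabla^kf$ be the array of derivatives of $f$ of order $k$, and let
$$\|g\|_*:=\sum_{\ell\in\Z^n}\ \sup_{\ell+[0,1]^n}|g|.$$

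\begin{lemma}\label{rem}
For each $k\geq1$ there is a constant $c_k$ such that
$$|R_k(t,f)|\leq c_k\|\nabla^kf\|_*\qquad\hbox{for all } t>0\hbox{ and }f\in C_0^\infty(\R^n).$$
\end{lemma}

\begin{proof}
We invert an average over a parallelepiped by a Todd operator, a device familiar from the theory of box splines \cite{DM}. It is enough to treat one cone. Its dilate by $t$ contains exactly the lattice points $tv+b+m_1\alpha_1+\dots+m_d\alpha_d$, with $b\in B(t)$ and integers $m_\nu\geq0$. Let $E_\nu$ be translation by $\alpha_\nu$, and put
$$g:=\prod_{\nu>d}(1-E_\nu)f,\qquad \mathcal Bf(x):=\int_{[0,1]^n}f(x+u\alpha)\,du.$$
Telescoping in the directions $\nu>d$, and cutting $\R^n_+$ into unit cubes, we get
$$R_k(t,f)=\sum_{b\in B(t)}\ \sum_{x}\Big(g(x+b)-\sum_{j<k}\mathcal B\,\tau_{b,j}(\partial)f(x)\Big),$$
where $x$ runs over the points $tv+m\alpha$ with $m\in\Z_{\geq0}^n$.

On polynomials $\mathcal B$ acts as $\prod_\nu(e^{\alpha_\nu\cdot\partial}-1)/(\alpha_\nu\cdot\partial)$. So the expression in parentheses vanishes when $f$ is a polynomial of degree less than $k$. Subtract from $f$ its Taylor polynomial of degree $k-1$ at $x$. It follows that the expression is at most $c\sup_{|y-x|\leq c}|\nabla^kf(y)|$ in absolute value, with $c$ independent of $x$, $b$ and $t$. Now sum over $x$, which runs through a subset of a translate of $\Z^n$.
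\end{proof}

Taking $f=\phi(\cdot/t)$ with $\phi\in C^\infty_0(\R^n)$, we obtain
\begin{equation}\label{riemann}
p_w(t,\phi(\cdot/t))=\sum_{j<k}t^{n-j}a_j(t,\phi)+O(t^{n-k}),\qquad t\geq1.
\end{equation}

\subsection{Locality.}
\begin{lemma}\label{recur}
For each $t_0>0$ there is a sequence $t\to\infty$ along which $a_j(t,\phi)\to a_j(t_0,\phi)$ for all $j$ and $\phi$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are integers $m\to\infty$ such that, for all the cones of the decomposition at once, $(m-1)t_0v\equiv\delta$ modulo $\Z^n$ with $\delta\to0$. Then $\Z^n-mt_0v=(\Z^n-t_0v)-\delta$.

Fix a cone and use coordinates relative to $\alpha_1,\dots,\alpha_n$. There is a positive integer $D$ such that all lattice points have coordinates in $D^{-1}\Z$. If the $\nu$-th coordinate of $t_0v$ is in $D^{-1}\Z$, then so is that of $\delta$, which therefore vanishes for large $m$. If it is not, then the $\nu$-th coordinates of the points of $\Z^n-t_0v$ are bounded away from $\Z$. So for large $m$, translation by $-\delta$ moves no point of $\Z^n-t_0v$ into or out of $\Pi$. Thus $B(mt_0)=B(t_0)-\delta$, and we take $t=mt_0$.
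\end{proof}

Suppose that $w\phi=0$, so that the left side of (\ref{riemann}) vanishes. If $a_i(\cdot,\phi)\equiv0$ for $i<j$, then (\ref{riemann}) gives $a_j(t,\phi)\to0$, and Lemma \ref{recur} gives $a_j(\cdot,\phi)\equiv0$. So all the $a_j(t,\phi)$ vanish. By linearity, $a_j(t,\phi)$ does not depend on the decomposition of $w$, and depends only on the restriction of $w$ to the support of $\phi$.

The same argument gives $a_0(t,\phi)=\int w\phi\,dx$, since Riemann sums converge. For $w=1$ the left side of (\ref{riemann}) is $t^n\int\phi\,dx+O(t^{-\infty})$ by Poisson summation, so in that case $a_j=0$ for $j\geq1$.

Therefore, when $w$ is a weighting, $a_j(t,\cdot)$ is supported in $\Delta$, and in $\partial\Delta$ if $j\geq1$. In particular $A_j(t,f)$ and $R_k(t,f)$ make sense for all smooth $f$.

For a lattice polytope and integer $t$ the coefficients in (\ref{riemann}) are constants, so they agree with those of any other such expansion. This identifies them with the terms of the operator $\M$ when $\Delta$ is simple.

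\subsection{Passage to symbols.}
Let $w$ be a weighting. Denote the objects attached to $w_0$ by $a_j^0$ and $R_k^0$. They do not depend on $t$, since the apexes are at $0$. Choose $\chi\in C_0^\infty(\R^n)$, equal to $1$ near $0$, with $w=w_0$ on its support, and put $\chi_T:=\chi(\cdot/T)$. By locality
\begin{equation}\label{local}
R_k(t,\chi_tf)=R^0_k(\chi_tf).
\end{equation}

Let $f\in S^r_\rho$ and $\rho k>n+r$. For $1\leq T\leq T'\leq2T$ the function $(\chi_{T'}-\chi_T)f$ is supported where $|x|$ is comparable to $T$. By the Leibniz rule its $k$-th derivatives are $O(T^{r-\rho k})$. Summing over dyadic ranges gives
\begin{equation}\label{dyadic}
\|\nabla^k((\chi_{T'}-\chi_T)f)\|_*=O(T^{\,n+r-\rho k})\qquad\hbox{uniformly for }T'\geq T\geq1 .
\end{equation}
By Lemma \ref{rem} for $w_0$, the limit
\begin{equation}\label{defC}
C_k(f):=\lim_{T\to\infty}R_k^0(\chi_Tf)
\end{equation}
exists and differs from $R^0_k(\chi_tf)$ by $O(t^{\,n+r-\rho k})$. It does not depend on $\chi$, since (\ref{dyadic}) also holds for the difference of two cutoffs at the same scale.

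On the other hand $R_k(t,f)=R_k(t,\chi_Tf)$ for $T$ large compared with $t$. By Lemma \ref{rem} for $w$, this differs from $R_k(t,\chi_tf)$ by $O(t^{\,n+r-\rho k})$. Together with (\ref{local}) this proves (\ref{main}).

If $f$ is a polynomial of degree $r<k-n$, then $\|\nabla^k(\chi_Tf)\|_*=O(T^{n+r-k})$ tends to $0$. So $R_k(t,f)=0$ and $C_k(f)=0$. This proves (i).

\subsection{Application to polyhomogeneous symbols.}
Let $f$ be polyhomogeneous and write
$$p_w(t,f)=p_w(t,(1-\chi_t)f)+\Sigma(t),\qquad \Sigma(t):=\sum_\ell w_0(\ell)\chi(\ell/t)f(\ell).$$
The first sum involves $O(t^n)$ points, all of size comparable to $t$. So we may insert the expansion of $f$ and apply (\ref{riemann}) to each term:
$$p_w(t,(1-\chi_t)f)\sim\sum_{l,j}t^{\,n+l-j}a_j(t,(1-\chi)f_l).$$
The function $\psi:=-x\cdot\nabla\chi$ vanishes near $0$, so in the same way
$$t\,\Sigma'(t)=\sum_\ell w_0(\ell)\psi(\ell/t)f(\ell)\sim\sum_{l,j}t^{\,n+l-j}a_j^0(\psi f_l).$$
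Dividing by $t$ and integrating proves (iii), with $\beta=\sum_ja^0_j(\psi f_{j-n})$.

When $0\in\partial\Delta$, the logarithm need not come from the integral alone. For $\Delta=[0,1]^2$ and $f=\langle x\rangle^{-1}$, the two edges through $0$ give $p(N,f)-\int_{N\Delta}f=\log N+O(1)$.

\subsection{Regularization.}
Now let $0$ be interior to $\Delta$. For $j\geq1$ the distribution $a_j$ is supported in $\partial\Delta$. The $C^j$ norm of $f(t\,\cdot)$ near $\partial\Delta$ is $O(t^{\,r+(1-\rho)j})$, and hence $A_j(t,f)=O(t^{\,n+r-\rho j})$.

Since $w_0=1$, Poisson summation gives
\begin{equation}\label{poisson}
R^0_k(\chi_Tf)=\sum_{\ell}\chi_T(\ell)f(\ell)-\int\chi_Tf\,dx=\sum_{\ell\neq0}\widehat{\chi_Tf}(\ell).
\end{equation}
Thus $C(f):=C_k(f)$ is independent of $k$, and we may take $k>n$. Since $\nabla^kf$ is integrable, $\hat f$ is continuous away from $0$. By (\ref{dyadic}),
$$|\hat f(\ell)-\widehat{\chi_Tf}(\ell)|=O(|\ell|^{-k}T^{\,n+r-\rho k}).$$
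Letting $T\to\infty$ in (\ref{poisson}) proves (ii).

Finally, let $f_s$ be a gauged symbol. By this we mean that $f_s$ is holomorphic in $s\in\mathbb C$ and lies in $S_\rho^{r+\Re s}$, with estimates locally uniform in $s$. Then (\ref{poisson}) is entire in $s$ and converges locally uniformly as $T\to\infty$. We have now proved the following.

\begin{theorem}
For every semi-rational polytope and every weighting $w$, Theorem \ref{direct} holds with $p_w$ in place of $p$. The constants $C_k(f)$ and $\beta$ depend only on $f$ and $w_0$. If $0$ is interior to $\Delta$ and $f_s$ is a gauged symbol, then $C(f_s)$ is an entire function of $s$, equal to $\sum_{\Z^n}f_s-\int_{\R^n}f_s$ for $\Re s<-n-r$.
\end{theorem}

\section{A converse for convex bodies.}
Let $K$ be a convex body and let $h(u):=\max_{x\in K}u\cdot x$ be its support function.

\subsection{Two lemmas.}
The first lemma is known. For rational polytopes it is a theorem of Edmonds and Giles \cite{EG}, and the general case follows from this and \cite{DDV}. We include a short proof.

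\begin{lemma}\label{support}
If $h(\Z^n)\subset\Z$, then $K$ is a lattice polytope.
\end{lemma}

\begin{proof}
Let $v$ be an exposed point of $K$, that is, the only point of $K$ at which some linear function $\xi\cdot x$ is maximal. Let $u_m$ be a lattice point nearest to $m\xi$, and let $e_i$ be a standard basis vector. Let $v_m$ and $v_m'$ maximize $u_m\cdot x$ and $(u_m+e_i)\cdot x$ on $K$. Then
$$e_i\cdot v_m\leq h(u_m+e_i)-h(u_m)\leq e_i\cdot v_m'.$$
Both $v_m$ and $v'_m$ tend to $v$ as $m\to\infty$, so $e_i\cdot v\in\Z$. Thus the exposed points are lattice points, and are finite in number. By Straszewicz's theorem $K$ is the closed convex hull of its exposed points.
\end{proof}

The second is an instance of Bernstein's classical method for approximating analytic functions.

\begin{lemma}\label{cheb}
For $R\geq1$ and $d\in\Z_+$ there is a polynomial $g$ of degree at most $d$ with
$$|g(s)-e^{(2\pi i-1)s}|\leq c\sqrt R\,e^{-d/\sqrt R}\qquad(0\leq s\leq R),$$
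where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $F(\theta):=\exp((2\pi i-1)R\sin^2(\theta/2))$ is entire, even and $2\pi$-periodic. For real $\theta$ and $\delta$ with $|\delta|\leq R^{-1/2}$, put $X:=\sqrt R\,|\sin(\theta/2)|$. Then
$$R\sin^2((\theta+i\delta)/2)=X^2+O(1+X),$$
so $F$ is bounded by an absolute constant on this strip. Its $j$-th Fourier coefficient is therefore $O(e^{-j/\sqrt R})$. Truncate its cosine series at $j=d$, and recall that $\cos j\theta$ is a polynomial of degree $j$ in $s=R\sin^2(\theta/2)$.
\end{proof}

\subsection{Proof of Theorem \ref{body}.}
Suppose that $K$ is not a lattice polytope. By Lemma \ref{support} there is a $u\in\Z^n$ with $h:=h(u)\notin\Z$. Let $W:=h(u)+h(-u)>0$. For $\ell\in NK\cap\Z^n$ define the depth
$$s(N,\ell):=Nh-u\cdot\ell\in[0,WN].$$
The idea is that $e^{2\pi is(N,\ell)}=e^{2\pi iNh}$ does not depend on $\ell$. So a polynomial weight of fairly low degree produces a sum which oscillates too fast in $N$ to be a polynomial.

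Put $E_N:=\sum_{\ell\in NK\cap\Z^n}e^{-s(N,\ell)}$. Choose $N_1$ so that $N_1K$ contains a translate of the unit cube, and choose $v\in K$ with $u\cdot v=h$. For $N\geq N_1$ the subset $(N-N_1)v+N_1K$ of $NK$ contains a lattice point, and its depth is at most $WN_1$. Hence
\begin{equation}\label{lower}
E_N\geq e^{-WN_1}\qquad(N\geq N_1).
\end{equation}

Define $\epsilon$ by $2W\epsilon=(2n+2)^{-2}$. For large $d$ let
$$T:=\lfloor\epsilon d^2/(\log d)^2\rfloor,\qquad R:=2WT,$$
so that $e^{-d/\sqrt R}\leq d^{-2n-2}$. With $g$ as in Lemma \ref{cheb}, put
$$Q(N):=\sum_{\ell\in NK\cap\Z^n}g(s(N,\ell)).$$
For $T\leq N\leq2T$ this sum has $O(T^n)$ terms, and $T^{n+1/2}d^{-2n-2}\to0$. Therefore, uniformly in this range,
\begin{equation}\label{osc}
Q(N)=e^{2\pi iNh}E_N+o(1)\qquad(d\to\infty).
\end{equation}

Suppose that $N_0(d)\leq T$ for arbitrarily large $d$, and consider such $d$. The sum $Q(N)$ is a linear combination of the $N^ip(N,(u\cdot x)^j)$ with $i+j\leq d$. So it is a polynomial in $N$ for $N\geq T$. Since $Q(N)=O(N^{n+d})$ as $N\to\infty$, its degree is at most $n+d$.

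Let $\zeta:=e^{-2\pi ih}\neq1$. The powers of $\zeta$ either form a regular polygon (possibly $\{\pm1\}$) or are dense in the circle, so $0$ lies in their convex hull. Thus there is a polynomial $P$ with non-negative coefficients such that $P(1)=1$ and $P(\zeta)=0$. Write
$$P(X)^{n+d+1}=\sum_j\pi_jX^j .$$
Then $\pi_j\geq0$ and $\sum\pi_j=1$. For large $d$ only indices $j\leq T$ occur, since $P$ does not depend on $d$. Also $\sum_j\pi_j\zeta^jj^i=0$ for $0\leq i\leq n+d$. By (\ref{osc}),
$$0=\sum_j\pi_j\zeta^jQ(T+j)=e^{2\pi iTh}\sum_j\pi_jE_{T+j}+o(1).$$
This contradicts (\ref{lower}). Hence $N_0(d)>T$ for all large $d$, which proves the first assertion. The second follows, since the weighted Ehrhart theorem says that $N_0(d)=1$ for all $d$.\qed

\section{The converse for real polytopes.}
The main step is the following.

\begin{proposition}\label{rational}
Let $\Delta$ be an $n$-dimensional convex polytope. Suppose that for every polynomial $f$ the sequence $p(N,f)$ agrees with a quasi-polynomial for large $N$. Then $\Delta$ has rational vertices.
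\end{proposition}

Write points of $\R^{n+1}$ as $y=(y_0,x)$, and form the cone
$$\Gamma:=\{(t,tx):t\geq0,\ x\in\Delta\}=\{y:u_i\cdot y\geq0,\ i=1,\dots,m\},$$
where the $u_i$ are the unit inner normals to its facets. It is enough to show that each line $\R u_i$ contains a non-zero lattice point. We suppose that $\R u_1$ does not, and derive a contradiction.

Let $H:=u_1^\perp$. Decompose points $y$ and frequencies $\ell\in\Z^{n+1}$ as
$$y=su_1+z,\qquad \ell=\sigma(\ell)u_1+\eta(\ell),\qquad z,\ \eta(\ell)\in H.$$
Our supposition is that $\eta(\ell)\neq0$ for $\ell\neq0$. Fix an even integer $\kappa>n+1$, and set
$$a:=n\kappa+1,\qquad L:=a+\kappa,\qquad M:=L+\kappa+2 .$$

The plan is to record the lattice points near $\R u_1$ in a measure on $H$, and to magnify this measure at the origin. We shall find a limit which has an atom. The hypothesis on $p(N,f)$ will force the limit to have none.

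\subsection{The small divisors of a facet.}
Define a positive measure on $H$, and a function of $T>0$, by
$$\lambda:=\sum_{\ell\neq0,\ |\eta(\ell)|\leq1/2}\sigma(\ell)^{-\kappa}\,\delta_{\eta(\ell)},\qquad \omega(T):=\lambda(\{|\eta|\leq1/T\}).$$
In this sum $|\sigma(\ell)|\geq|\ell|/2$, so $\lambda$ is finite. It has no mass at $0$.

By Minkowski's theorem the cylinder $|\eta|\leq1/T$, $|\sigma|\leq cT^n$ contains a non-zero lattice point, for a suitable $c=c(n)$. So there is a $c'>0$ with
\begin{equation}\label{mink}
\omega(T)\geq c'\,T^{1-a}\qquad(T\geq2).
\end{equation}

\begin{lemma}\label{peak}
There are a sequence $T_j\to\infty$ and a positive measure $\lambda_\infty$ on $H$ such that $\langle\eta\rangle^{-L}$ is $\lambda_\infty$-integrable and
$$\frac1{\omega(T_j)}\int F(T_j\eta)\,d\lambda(\eta)\longrightarrow\int F\,d\lambda_\infty$$
for every continuous $F=O(\langle\eta\rangle^{-L})$. Moreover $\lambda_\infty(\{\eta_0\})>0$ for some $\eta_0\in H$.
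\end{lemma}

\begin{proof}
We choose the $T_j$ in the manner of P\'olya peaks. The function $T^a\omega(T)$ is bounded on bounded intervals, and tends to infinity by (\ref{mink}). Choose $T_j\in(0,j]$ at which it is at least half its supremum on $(0,j]$. Then $T_j\to\infty$.

Let $\lambda_j$ be the image of $\lambda/\omega(T_j)$ under $\eta\mapsto T_j\eta$. For $R\geq1$,
$$\lambda_j(\{|\eta|\leq R\})=\omega(T_j/R)/\omega(T_j)\leq2R^a .$$
So a subsequence converges vaguely to a measure $\lambda_\infty$ obeying the same bound. Since $L>a$, the assertions about integrals follow.

To find the atom, let $T\geq4$. Among the lattice points $\ell\neq0$ with $|\eta(\ell)|\leq2/T$, let $\ell_T$ minimize $|\sigma(\ell)|$, and call the minimum $\mu$. The difference of two lattice points of the cylinder $|\eta|\leq1/T$ lies in the cylinder $|\eta|\leq2/T$. So the values of $\sigma$ at the lattice points of the first cylinder, the origin included, are at least $\mu$ apart. Therefore
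$$\omega(T)\leq2\sum_{i\geq1}(i\mu)^{-\kappa}\leq4\mu^{-\kappa}\leq4\lambda(\{\eta(\ell_T)\}).$$
Thus for large $j$ the measure $\lambda_j$ has an atom of mass at least $1/4$ in the ball $|\eta|\leq2$. Along a further subsequence these atoms converge to a point $\eta_0$. Every closed ball about $\eta_0$ then has $\lambda_\infty$-measure at least $1/4$, and so does $\{\eta_0\}$.
\end{proof}

For a compactly supported function $\phi$ of class $C^L$ on $H$, put
$$U(\phi):=\int\hat\phi\,d\lambda_\infty,\qquad \phi_\theta(z):=\theta^{-n}\phi(z/\theta)\quad(\theta>0).$$
Note that $\widehat{\phi_\theta}(\eta)=\hat\phi(\theta\eta)$. On functions supported in a fixed compact set, $U$ is continuous for the $C^L$ norm.

\subsection{Poisson summation.}
Let $g$ be a polynomial on $\R^{n+1}$ and let $\chi\in C_0^\infty((0,\infty))$. With $s_+:=\max(s,0)$, put
$$G(y):=g(y)\,\chi(y_0)\prod_{i\geq2}(u_i\cdot y)_+^M,\qquad \Psi(y):=s_+^{\kappa-1}G(y),\qquad G_0:=G|_H .$$
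Thus $\Psi$ is the product of a polynomial, the cutoff $\chi(y_0)$ and the indicator of $\Gamma$. The function $G$ is of class $C^{L+\kappa+1}$, and its restriction to $s\geq0$ has compact support.

Take the Fourier transform of $\Psi$ first in $z$. For $s\geq0$, the result and its first $\kappa+1$ derivatives in $s$ are $O(\langle\eta\rangle^{-L})$. Integrating by parts $\kappa+1$ times in $s$, we get
\begin{equation}\label{ft}
\hat\Psi(\sigma u_1+\eta)=\frac{(\kappa-1)!}{(2\pi i\sigma)^\kappa}\,\hat G_0(\eta)+O(|\sigma|^{-\kappa-1}\langle\eta\rangle^{-L}),\qquad |\sigma|\geq\tfrac12 .
\end{equation}
In particular $\hat\Psi=O(\langle\sigma\rangle^{-\kappa}\langle\eta\rangle^{-L})$ everywhere. This bound is summable over the lattice, so Poisson summation applies to $\Psi(\cdot/T)$. Define
$$Z(T):=\frac{(2\pi iT)^\kappa}{(\kappa-1)!}\Big(T^{-n-1}\sum_{y\in\Z^{n+1}}\Psi(y/T)-\int\Psi\,dy\Big)=\frac{(2\pi iT)^\kappa}{(\kappa-1)!}\sum_{\ell\neq0}\hat\Psi(T\ell).$$

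The terms with $|\eta(\ell)|>1/2$ contribute $O(T^{\kappa-L})=O(T^{-a})$. Applying (\ref{ft}) to the others, we obtain for $T\geq1$
$$Z(T)=\int\hat G_0(T\eta)\,d\lambda+O\Big(T^{-1}\int\langle T\eta\rangle^{-L}d\lambda\Big)+O(T^{-a}).$$
This has two consequences. Since $\lambda(\{0\})=0$, dominated convergence gives
\begin{equation}\label{tozero}
Z(T)\to0\qquad(T\to\infty).
\end{equation}
And by Lemma \ref{peak} and (\ref{mink}), for every fixed $\theta>0$,
\begin{equation}\label{limit}
Z(\theta T_j)/\omega(T_j)\to U((G_0)_\theta).
\end{equation}

\subsection{Homogeneity.}
We now use the hypothesis of Proposition \ref{rational}. Let $\Phi$ be the relative interior of the facet $\Gamma\cap H$.

\begin{lemma}\label{homog}
There is an integer $b\geq1$ such that
\begin{equation}\label{hom}
U(\phi_\theta)=\theta^{-b}U(\phi)\qquad\hbox{for all }\phi\in C_0^\infty(\Phi)\hbox{ and }\theta>0.
\end{equation}
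\end{lemma}

\begin{proof}
Expand the polynomial factor of $\Psi$ into monomials, and sum first over the slices $y_0=N$. Only values of $N$ comparable to $T$ occur. By hypothesis, for large $T$ the sum $\sum_y\Psi(y/T)$ is a fixed finite combination of terms
$$T^{-i}\sum_N\chi(N/T)\,N^{i'}c(N),$$
where $i$ and $i'$ are integers and $c$ is periodic. By Poisson summation in $N$, each term is a constant multiple of $T^{i'+1-i}$, up to $O(T^{-\infty})$. So $Z(T)$ is a Laurent polynomial in $T$, up to $O(T^{-\infty})$.

By (\ref{tozero}) there are two cases. If $Z(T)=O(T^{-\infty})$, then (\ref{limit}) and (\ref{mink}) give $U((G_0)_\theta)=0$ for all $\theta$. Otherwise $Z(T)=cT^{-b}(1+o(1))$ with $c\neq0$ and an integer $b\geq1$, and (\ref{limit}) gives (\ref{hom}) for $\phi=G_0$.

If $U(G_0)\neq0$, then $T_j^b\omega(T_j)$ tends to a finite non-zero limit. At most one $b$ has this property. If $U(G_0)=0$, then (\ref{hom}) holds for $G_0$ with any $b$. So a single $b\geq1$ serves for all choices of $g$ and $\chi$.

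Now let $\phi\in C_0^\infty(\Phi)$, and choose $\chi$ with $\chi(y_0)=1$ on the support of $\phi$. The function $\phi/\prod_{i\geq2}(u_i\cdot z)^M$ is smooth on $H$. Approximate it by polynomials $g$ in the $C^L$ norm on a ball containing $\Gamma\cap H\cap\{y_0\in\operatorname{supp}\chi\}$. Then $G_0\to\phi$ in $C^L$, with supports in a fixed compact set, and (\ref{hom}) passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
Choose $\phi\in C_0^\infty(\Phi)$ with $\int\phi=1$. If $\eta_0\neq0$, arrange that $\eta_0\cdot z\neq0$ on its support. Put $e^\theta(z):=e^{2\pi i\theta\eta_0\cdot z}$. By (\ref{hom}) and dominated convergence,
\begin{equation}\label{atom}
\theta^{-b}U(\phi e^\theta)=\int\hat\phi(\theta(\eta-\eta_0))\,d\lambda_\infty(\eta)\longrightarrow\lambda_\infty(\{\eta_0\})>0\qquad(\theta\to\infty).
\end{equation}

We claim that $U(\phi e^\theta)$ is bounded as $\theta\to\infty$. This is clear if $\eta_0=0$. Otherwise let $\mathcal E:=z\cdot\nabla$. Differentiating (\ref{hom}) at $\theta=1$ shows that $U(\mathcal E\psi)=(b-n)U(\psi)$ for all $\psi\in C^\infty_0(\Phi)$. Apply this to $\psi=\phi'e^\theta$, where $\phi':=\phi/(2\pi i\,\eta_0\cdot z)$. Since $\mathcal E\psi=(\mathcal E\phi')e^\theta+\theta\phi e^\theta$, we get
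$$U(\phi e^\theta)=\theta^{-1}U\big(((b-n)\phi'-\mathcal E\phi')\,e^\theta\big).$$
After $L$ such steps, $U(\phi e^\theta)=\theta^{-L}U(\tilde\phi e^\theta)$ with $\tilde\phi\in C_0^\infty(\Phi)$ independent of $\theta$. The $C^L$ norm of $\tilde\phi e^\theta$ is $O(\theta^L)$, and the claim follows.

Since $b\geq1$, the left side of (\ref{atom}) tends to $0$. This contradiction shows that every facet of $\Gamma$ is rational. Hence $\Delta$ has rational vertices.
\end{proof}

\subsection{Proof of Theorem \ref{converse}.}
Suppose that $\Delta$ is rational and $f$ is a monomial. By Theorem \ref{direct}(i), for all $N\geq1$ the sum $p(N,f)$ is a Laurent polynomial in $N$ with periodic coefficients. Since its values are integers, some iterated difference of it vanishes eventually on each residue class, and so no negative powers occur. This recovers the classical fact that $p(N,f)$ is a quasi-polynomial for all $N\geq1$. With Proposition \ref{rational} it proves the last assertion of the theorem.

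Theorem \ref{direct}(iii) shows that (a) implies (b). Clearly (d) implies (c).

Assume (b) or (c), and let $f$ be a monomial. In either case some iterated difference of the sequence $p(qN,f)$ tends to $0$. The sequence consists of integers, so this difference vanishes for large $N$. By linearity (d) holds.

Finally assume (d). Replacing $\Delta$ by $q\Delta$, we may take $q=1$. By Proposition \ref{rational} the polytope is rational, so each $p(N,f)$ is a quasi-polynomial for all $N\geq1$. A quasi-polynomial which agrees with a polynomial for large $N$ is that polynomial. Thus $N_0(d)=1$ for all $d$, and Theorem \ref{body} shows that $\Delta$ is a lattice polytope.\qed

\medskip
\noindent{\bf Remarks. 1.} The converses need a nonempty interior. If $\Delta$ lies in a hyperplane without rational points, then every $p(N,f)$ vanishes.

{\bf 2.} For polytopes, Theorem \ref{converse} places no condition on the point at which polynomial behavior sets in. For other convex bodies, Theorem \ref{body} gives only a nearly quadratic lower bound on $N_0(d)$. We have not been able to decide whether $N_0(d)$ can be finite for all $d$ when $K$ is not a polytope.

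\end{document}
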